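# Exact capacity of entanglement of Hawking radiation in arbitrary ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the capacity of entanglement in the planar end of the world brane model exactly, for an arbitrary black hole spectrum. The capacity is an average of microcanonical curves plus a function that never decreases in time. It therefore exceeds its late time value by at most $\pi^2/3-11/4$, and only the microcanonical ensemble attains this bound. In the canonical ensemble of Jackiw–Teitelboim gravity we prove that the capacity is strictly increasing at every temperature, so the peak and bump reported from an approximate spectrum are absent from the exact solution. We also determine the semiclassical crossover at the Page time. It is a smooth step for maximally entangled radiation, and it contains a dip of the order of the heat capacity for thermal radiation.

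## 1 Introduction

Hawking's calculation gives the radiation of a black hole an entropy that keeps growing [1], whereas unitarity requires it to follow the Page curve [2]. The gravitational path integral reproduces the latter once replica wormholes are included [3, 4]. The Page transition then appears as a change in the topology of the dominant geometry, and it is natural to look for quantities that detect this change.

One candidate is the capacity of entanglement [5–7],

$$C_R=\partial_n^2\log \mathrm{Tr}\,\rho_R^n\big|_{n=1},\tag{1.1}$$

which is the variance of the modular Hamiltonian $-\log\rho_R$. Kawabata, Nishioka, Okuyama and Watanabe [8] studied it in the end of the world (EOW) brane model of [3], where the logarithm of the dimension $k$ of the radiation serves as time. In the microcanonical ensemble with $d$ states they obtained a closed form $C_P(k/d)$, with a peak of height

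$$C_*=\frac{\pi^2}{3}-\frac{11}{4}\approx0.54\tag{1.2}$$

at the Page time. In the canonical ensemble they integrated an approximate spectrum numerically and reported a peak, sometimes followed by a bump. They left open whether the bump is real, and how the capacity depends on the ensemble in general.

The microcanonical result has since been extended to finite dimensions [9, 10]. The capacity has also been computed on island saddles [11, 12] and at other values of $n$ [13]. Less is known across the transition when the spectrum is not flat. The approximate spectrum of [3] has remained in use, for example in [14]. The exact spectrum is a free multiplicative convolution [15–17], but this description is implicit, and Page curves have been extracted from it numerically or in limits. Closest to the present work, Arias [18] decomposed the capacity of a random state of fixed total energy into microcanonical contributions and found a dip at the Page time. That argument relies on the reduced state being block diagonal, which is not the case in the EOW brane model.

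Our aim is to find the shape of the capacity curve in every ensemble, with all planar wormholes included. We attach to the black hole spectrum a random *effective dimension* $\mathsf d$, whose law is explicit and independent of $k$, and show that

$$S_R(k)=\mathbb E\,S_P(k,\mathsf d),\qquad C_R(k)=\mathbb E\,C_P(k/\mathsf d)+B(k).\tag{1.3}$$

Here $S_P$ is Page's entropy, and $B$ is an explicit nondecreasing function running from $0$ to the black hole capacity $C_{\rm BH}$. This gives

$$C_*-\tfrac74\,C_{\rm BH}\ \le\ \sup_k C_R(k)-C_{\rm BH}\ \le\ C_*.\tag{1.4}$$

Thus the peak survives in every sufficiently narrow ensemble, and no ensemble has a larger overshoot than the microcanonical one. For the canonical ensemble of Jackiw–Teitelboim (JT) gravity we prove

$$\partial_k C_R>0\qquad\text{for all }k>0,\tag{1.5}$$

at every temperature and every brane tension for which the $Z_n$ defined below are finite. This answers the question about the bump and corrects the conclusion of [8] about the canonical peak.

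Two of our tools come from free probability. The product rule (2.9) is the multiplicativity of the $S$-transform [19] in different variables. The identities (2.8) are analogues, at $n=1$, of formulas of Haagerup and Möller [20] for logarithmic moments at $n=0$. To our knowledge the results (1.3)–(1.5) are new.

Section 2 solves the model and proves these three statements. Section 3 allows a non-flat spectrum for the radiation as well and derives the semiclassical crossover. Section 4 discusses the scope of the results.

## 2 End of the world brane model

We first reduce the entropy and capacity to one-dimensional integrals for a general spectrum. We then use the microcanonical ensemble as a building block for all other ensembles, and finally treat the canonical ensemble.

### 2.1 Planar solution for a general spectrum

The model describes the state $k^{-1/2}\sum_{i=1}^k|\psi_i\rangle_B|i\rangle_R$ of a black hole $B$ and its radiation $R$. In the canonical ensemble a wormhole with $n$ boundaries has the partition function [3]

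$$Z_n=e^{S_0}\int_0^\infty ds\,\rho(s)\,y(s)^n,\qquad \rho(s)=\frac{s\sinh 2\pi s}{2\pi^2},\qquad y(s)=e^{-\beta s^2/2}\,2^{1-2\mu}\left|\Gamma\!\left(\mu-\tfrac12+is\right)\right|^2.\tag{2.1}$$

Here $\beta>0$ is the inverse temperature and $\mu\ge0$ is the brane tension. We exclude $\mu=1/2$, where $Z_2$ diverges. Let $m$ be the image of $e^{S_0}\rho(s)\,ds$ under $w=y(s)/Z_1$, so that

$$z_n\equiv Z_n/Z_1^n=\int dm(w)\,w^n.\tag{2.2}$$

Changing the ensemble only changes $m$. By a *spectrum* we mean any positive measure $m$ on $(0,\infty)$ with bounded support, $\int w\,dm=1$ and $\int w\log^2w\,dm<\infty$. Its total mass $N_{\max}$ may be infinite. We write $\langle\cdot\rangle$ for the average in the probability measure $w\,dm$. The entropy $S$ and capacity $C$ of a spectrum are the mean and variance of $K=-\log w$ in this measure. For the black hole we call them $S_{\rm BH}$ and $C_{\rm BH}$.

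We work throughout in the planar limit, where $k$ and $e^{S_0}$ are large with a fixed ratio. The resolvent $R(\lambda)=\mathrm{Tr}\,(\lambda-\rho_R)^{-1}$ then obeys the Schwinger–Dyson equation [3]

$$\lambda R=k+\int dm(w)\,\frac{wR}{k-wR}.\tag{2.3}$$

This says that $R/k$ is the Cauchy transform of the free compound Poisson law with free cumulants $z_n/k$, a compactly supported probability measure on $[0,\infty)$ [15, 21]. The nonzero eigenvalues of $\rho_R$ therefore form a spectrum $m_R$, with entropy $S_R$ and capacity $C_R$. Multiplying $k$ and $e^{S_0}$ by a common factor only rescales the eigenvalues. Hence $C_R$ depends on these two parameters only through $ke^{-S_0}$, and we may let $k$ range over all positive reals.

**The profile of a spectrum.** For any spectrum and $u>0$ define

$$f=\frac1{1+uw},\qquad N(u)=\int dm\,\frac{uw}{1+uw}=u\langle f\rangle.\tag{2.4}$$

Since $dN/du=\langle f^2\rangle>0$, the function $N(u)$ increases from $0$ to $N_{\max}$. We define the *profile* $\phi$ by

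$$\phi(N(u))=\langle f\rangle=\frac{N(u)}u,\qquad \phi(N)=0\quad(N\ge N_{\max}).\tag{2.5}$$

It decreases continuously from $1$ to $0$, and $\phi=1-z_2N+O(N^2)$ near the origin. A flat spectrum with $d$ states has the profile

$$\phi_d(N)=(1-N/d)_+,\tag{2.6}$$

where $x_+=\max(x,0)$.

The profile has a probabilistic meaning. Let $L$ be independent of $K$ with $\mathbb P(L>x)=1/(1+e^x)$. It has mean $0$ and variance $\pi^2/3$. The sum $X=K+L$ satisfies $\mathbb P(X>\log u)=\langle f\rangle$. Setting $\nu=N(e^X)$, we get

$$\mathbb P(\nu>N)=\phi(N),\qquad X=K+L=\log\nu+\Lambda,\qquad \Lambda\equiv-\log\phi(\nu).\tag{2.7}$$

The variable $\phi(\nu)$ is uniform on $(0,1)$, so $\Lambda$ is exponential with unit mean and variance. In particular $\log\nu$ is square integrable.

Let $\eta(x)=-x\log x$. The event $\nu>N$ is the event $\Lambda>-\log\phi(N)$, so $\mathrm{Cov}(\mathbf 1_{\nu>N},\Lambda)=\eta(\phi(N))$. Integrating this against $dN/N$ gives $\mathrm{Cov}(\log\nu,\Lambda)$. The mean and variance of $X$ in (2.7) then yield

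$$S=\mathbb E\log\nu+1,\qquad C=\mathrm{Var}\log\nu+2\int_0^\infty\frac{dN}{N}\,\eta(\phi)+1-\frac{\pi^2}3.\tag{2.8}$$

These identities hold for every spectrum. From now on, symbols without a subscript refer to the black hole, and a subscript $R$ refers to $m_R$.

**The profile of the radiation.** For $t>0$ put $u=-R(-t)/k>0$. The definition of the resolvent gives $ktu=k-N_R(1/t)$, while (2.3) gives $ktu=k-N(u)$. So $N_R(1/t)$ and $N(u)$ have a common value $N$, and $tu=1-N/k$. Since $\phi_R(N)=Nt=(tu)(N/u)$, we find

$$\phi_R(N)=\phi_k(N)\,\phi(N).\tag{2.9}$$

This derivation covers the range where $\phi_R>0$. At the end of that range the right side vanishes by continuity, and it stays zero by monotonicity. Thus (2.9) holds for all $N$.

Now set $q=N/k$. For $F=1+\log q$ and for its square, (2.9) and an integration by parts give

$$\mathbb E\,F(\nu_R/k)=\int_0^1dq\,F-\int_0^1dq\,F'\,(1-q)(1-\phi).$$

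We also have

$$\eta\big((1-q)\phi\big)=\eta(1-q)+(1-q)\big[\eta(\phi)+(1-\phi)\log(1-q)\big],\qquad 2\int_0^1\frac{dq}q\,\eta(1-q)=\frac{\pi^2}3-2.$$

Substituting into (2.8), with $\phi$ evaluated at $kq$, we obtain

$$S_R=\log k-\Delta,\qquad \Delta=\int_0^1dq\,\frac{1-q}q\,(1-\phi),\tag{2.10}$$

$$C_R=2\int_0^1dq\,\frac{1-q}q\left[(1-\phi)\left(\log\frac{1-q}q-1\right)+\eta(\phi)\right]-\Delta^2.\tag{2.11}$$

These are exact for every ensemble and every $k$. At early time they give $C_R=kz_2+O(k^2)$, in agreement with [8].

**The rate of change.** Write (2.10) and (2.11) as integrals over $0<N<k$, using $dq\,(1-q)/q=dN\,(1/N-1/k)$. The integrands vanish at $N=k$, and their $k$-derivatives are integrable. We find $k\partial_k\Delta=1-\int_0^1\phi\,dq$ and

$$\tfrac12\,k\partial_kC_R=\int_0^1dq\left[(1-\phi)\log\frac{1-q}q+\eta(\phi)\right]+\Delta\int_0^1dq\,\phi.\tag{2.12}$$

Because $\int_0^1\log\frac{1-q}{q}\,dq=0$, this is equivalent to

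$$k\partial_kC_R=\frac2k\int_0^{\min(k,N_{\max})}dN\,\phi(N)\left[\log\frac N{\phi_R(N)}-S_R\right].\tag{2.13}$$

On the range of integration define

$$h(N)=-\frac{\phi'(N)}{\phi(N)}>0,\qquad p(N)=\frac1{1+(k-N)\,h(N)}.\tag{2.14}$$

By (2.9), the density of $\nu_R$ is $-\phi_R'=\phi/(kp)$. By (2.7), the variable $X_R=\log(\nu_R/\phi_R(\nu_R))$ has mean $S_R$ and variance $C_R+\pi^2/3$. Hence (2.13) is a covariance:

$$k\partial_kC_R=2\,\mathrm{Cov}\big(p(\nu_R),X_R\big).\tag{2.15}$$

Since $0\le p\le1$, we have $\mathrm{Var}\,p\le1/4$, and the Cauchy–Schwarz inequality gives

$$|k\partial_kC_R|\le\sqrt{C_R+\pi^2/3}.\tag{2.16}$$

In any ensemble, building up a large capacity $C_{\rm BH}$ therefore takes a time at least of order $\sqrt{C_{\rm BH}}$.

### 2.2 Microcanonical ensemble

For $\phi=\phi_d$, the product (2.9) is symmetric in $k$ and $d$. Equation (2.10) gives Page's entropy

$$S_P(k,d)=\begin{cases}\log k-\dfrac k{2d}&(k\le d),\\[2mm] \log d-\dfrac d{2k}&(k\ge d).\end{cases}\tag{2.17}$$

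The capacity depends only on $\alpha=k/d$, and $C_P(\alpha)=C_P(1/\alpha)$. For $\alpha\le1$, (2.12) gives

$$\alpha\,C_P'(\alpha)=1-\frac\alpha2-\frac{\alpha^2}2+\frac{(1-\alpha)^2}\alpha\log(1-\alpha)=(1-\alpha)\left[\frac\alpha2+\sum_{j\ge1}\frac{\alpha^j}{j(j+1)}\right].\tag{2.18}$$

Integrating from $C_P(0)=0$ recovers the result of [8],

$$C_P(\alpha)=-1-\frac{3\alpha}2-\frac{\alpha^2}4-\frac{1-\alpha^2}\alpha\log(1-\alpha)+2\,\mathrm{Li}_2(\alpha)\qquad(\alpha\le1).\tag{2.19}$$

For $0<\alpha<1$ the right side of (2.18) is positive and at most $\frac32(1-\alpha)\le\frac32|\log\alpha|$. So $C_P$ rises strictly from $0$ to $C_P(1)=C_*$, falls strictly back to $0$, and satisfies

$$C_P(\alpha)\ge C_*-\tfrac34\log^2\alpha\qquad(\alpha>0).\tag{2.20}$$

### 2.3 General ensembles

The link between a general ensemble and the microcanonical one is that every profile is convex. Indeed, $\partial_uf=-wf^2$ gives

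$$-\phi'(N)=\frac{\langle wf^2\rangle}{\langle f^2\rangle},\qquad \partial_u\frac{\langle wf^2\rangle}{\langle f^2\rangle}=-2\,\mathrm{Cov}_{f^2}(w,wf)\le0.\tag{2.21}$$

The covariance is taken in the probability measure proportional to $f^2w\,dm$. It is nonnegative because $wf=w/(1+uw)$ increases with $w$. Extending $\phi$ by zero preserves convexity.

It follows that $\phi-N\phi'$, with $\phi'$ the right derivative, is nonincreasing. It starts at $1$, and it tends to $0$ because $N|\phi'(N)|\le2\phi(N/2)$. We can therefore define the effective dimension $\mathsf d$ by

$$\mathbb P(\mathsf d>N)=\phi(N)-N\phi'(N),\qquad\text{so that}\qquad \mathbb P\big(\mathsf d>N(u)\big)=\frac{\langle f\rangle^2}{\langle f^2\rangle}.\tag{2.22}$$

Every profile is then an average of flat profiles:

$$\mathbb E\,\phi_{\mathsf d}(N)=N\int_N^\infty\frac{dx}{x^2}\,\big(\phi(x)-x\phi'(x)\big)=\phi(N).\tag{2.23}$$

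This is Khinchin's representation of a distribution with decreasing density [22]. With $U_1,U_2$ uniform on $(0,1)$ and all variables independent, we have in law

$$\nu=\mathsf d\,U_2,\qquad \nu_R=\min(k\,U_1,\ \mathsf d\,U_2).\tag{2.24}$$

Conditionally on $\mathsf d$, the variable $\nu_R$ is that of the microcanonical problem. We apply (2.8) both to $m_R$ and to this conditional problem, average the latter over $\mathsf d$, and subtract. By the law of total variance, the variance terms differ by $\mathrm{Var}\,S_P(k,\mathsf d)$. By $\eta(ab)=a\eta(b)+b\eta(a)$, the integrands differ by

$$\eta(\phi_k\phi)-\mathbb E\,\eta(\phi_k\phi_{\mathsf d})=\phi_k\,J,\qquad J(N)\equiv\eta(\phi(N))-\mathbb E\,\eta(\phi_{\mathsf d}(N)).$$

Here $J\ge0$ by (2.23) and the concavity of $\eta$. We arrive at

$$\boxed{\ S_R=\mathbb E\,S_P(k,\mathsf d),\qquad C_R=\mathbb E\,C_P(k/\mathsf d)+B(k),\ }\tag{2.25}$$

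where

$$B(k)=\mathrm{Var}\,S_P(k,\mathsf d)+2\int_0^k\frac{dN}N\left(1-\frac Nk\right)J(N).\tag{2.26}$$

The same subtraction for $\nu=\mathsf d\,U_2$ gives

$$S_{\rm BH}=\mathbb E\log\mathsf d,\qquad C_{\rm BH}=\mathrm{Var}\log\mathsf d+2\int_0^\infty\frac{dN}N\,J(N).\tag{2.27}$$

Both terms of $B$ are nondecreasing in $k$. For the integral this follows from $J\ge0$. For the variance, note that $\partial S_P/\partial\log d$ equals $k/2d$ for $k\le d$ and $1-d/2k$ for $k\ge d$, so it increases with $k$ from $0$ to $1$. Hence $|S_P(k,d)-S_P(k,d')|$ increases from $0$ to $|\log(d/d')|$. The variance is half the mean square of this difference over two independent copies of $\mathsf d$. Dominated convergence and (2.27) also give $B(0^+)=0$ and $B(\infty)=C_{\rm BH}$. In particular $S_R\to S_{\rm BH}$ and $C_R\to C_{\rm BH}$ at late time.

Any decrease of $C_R$ must therefore come from the term $\mathbb E\,C_P(k/\mathsf d)$. Each curve $C_P(k/d)$ decreases by $C_*$ in total, so

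$$\int_0^\infty dk\,\big(-\partial_kC_R\big)_+\le C_*,\qquad \sup_kC_R\le C_{\rm BH}+C_*.\tag{2.28}$$

However many peaks and bumps the curve has, their drops add up to at most $C_*$.

The second inequality is saturated only by a flat spectrum. The function $\mathbb E\,C_P(k/\mathsf d)$ is continuous and vanishes at both ends, so it attains its supremum. The supremum equals $C_*$ only if $\mathsf d$ is a constant $d$. In that case $\langle f\rangle=1/(1+u/d)$ for all $u$, which forces $w=1/d$.

For a lower bound take $k=e^{S_{\rm BH}}$. Equations (2.20), (2.25) and (2.27) give

$$C_R\ge C_*-\tfrac34\,\mathrm{Var}\log\mathsf d\ge C_*-\tfrac34\,C_{\rm BH}.\tag{2.29}$$

This completes the proof of (1.4). A peak is present whenever $C_{\rm BH}<4C_*/7\approx0.31$, whatever the shape of the spectrum.

### 2.4 Canonical ensemble

The bound (2.28) still allows a peak of order one in the canonical ensemble. To exclude it we return to (2.15).

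Suppose that $h$ is nonincreasing. Then $p$ in (2.14) is strictly increasing. The variable $X_R$ is also a strictly increasing function of $\nu_R$, and $\nu_R$ has a density. The covariance in (2.15) is therefore positive for every $k$.

Let a dot denote $u\,\partial_u$. From $-\log\phi=\log u-\log N$ we get $h=1/\dot N-1/N$ and $h'=1/N^2-\ddot N/\dot N^3$. So it is enough to prove

$$N^2\ddot N\ge\dot N^3\qquad\text{for all }u>0.\tag{2.30}$$

We will write $N$ as a positive superposition of functions that saturate this inequality.

**A criterion on the partition functions.** Call a sequence of finite numbers $(a_n)_{n\ge1}$ a *moment sequence* if $a_n=\int v^n\,d\kappa(v)$ for some positive measure $\kappa$ on $(0,\infty)$. Positive constants, $e^{-nt}$ for real $t$, and $1/(n+t)=\int_0^1v^{n+t-1}dv$ for $t\ge0$ are examples. Sums and integrals of moment sequences with positive weights are moment sequences whenever they converge. So are products, by multiplicative convolution of the measures, and hence so are exponentials.

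We claim that

$$n^{3/2}Z_n\ \text{ is a moment sequence}\quad\Longrightarrow\quad\partial_kC_R>0\ \text{ for all }k.\tag{2.31}$$

Binet's form of Stirling's formula [23] reads

$$n!=\sqrt{2\pi}\,n^{n+1/2}e^{-n+\theta_n},\qquad \theta_n=\int_0^\infty\frac{dt}t\left(\frac12\coth\frac t2-\frac1t\right)e^{-nt}.\tag{2.32}$$

The integrand is positive, so $\theta_n$ and $e^{\theta_n}$ are moment sequences. Under the hypothesis of (2.31), there is thus a positive measure $\kappa$ with

$$\frac{n!}{n^{n-1}}\,z_n=\sqrt{2\pi}\,(eZ_1)^{-n}\,e^{\theta_n}\,n^{3/2}Z_n=\int v^n\,d\kappa(v).\tag{2.33}$$

The left side equals $1$ at $n=1$ and grows at most exponentially. So $v\,d\kappa$ is a probability measure with bounded support.

The Lambert function $W$, defined by $We^W=x$, is analytic off $(-\infty,-1/e]$ and has the Taylor series $\sum_{n\ge1}(-n)^{n-1}x^n/n!$ [24]. On the other hand, (2.4) gives $N(u)=\sum_{n\ge1}(-1)^{n-1}z_nu^n$ for small $u$. Comparing the two series by means of (2.33), we find

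$$N(u)=\int d\kappa(v)\,W(uv).\tag{2.34}$$

Both sides are analytic in a neighborhood of $[0,\infty)$, so this holds for all $u>0$.

The function $\omega=W(uv)$ obeys $\dot\omega=\omega/(1+\omega)$ and $\ddot\omega=\omega/(1+\omega)^3$. Hence $\dot\omega=\omega^{2/3}\ddot\omega^{1/3}$, and Hölder's inequality gives

$$\dot N=\int d\kappa\,\omega^{2/3}\ddot\omega^{1/3}\le\left(\int d\kappa\,\omega\right)^{2/3}\left(\int d\kappa\,\ddot\omega\right)^{1/3}=N^{2/3}\ddot N^{1/3}.\tag{2.35}$$

This is (2.30), and the claim follows.

**Application to JT gravity.** For a heavy brane, $\mu\to\infty$, we may take $y(s)=e^{-\beta s^2/2}$. Then

$$n^{3/2}Z_n=\frac{e^{S_0}}{\sqrt{2\pi}\,\beta^{3/2}}\,\exp\frac{2\pi^2}{n\beta},\tag{2.36}$$

which is a moment sequence because $1/n$ is one. The factor $n^{-3/2}$ from the Schwarzian one-loop determinant is exactly the power that Stirling's formula requires.

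For finite $\mu$, the product formula for the gamma function gives

$$y(s)=y(0)\,e^{-\beta s^2/2}\prod_{j\ge0}\left(1+\frac{s^2}{b_j^2}\right)^{-1},\qquad b_j=j+\mu-\tfrac12.$$

Substituting $s=x/\sqrt n$ in (2.1) and writing $c_j=x^2/b_j^2$, we get

$$n^{3/2}Z_n=\frac{e^{S_0}y(0)^n}{2\pi^2}\int_0^\infty dx\,x\,e^{-\beta x^2/2}\left[\sqrt n\,\sinh\frac{2\pi x}{\sqrt n}\right]\prod_{j\ge0}\left(1+\frac{c_j}n\right)^{-n}.\tag{2.37}$$

The bracket is a power series in $1/n$ with positive coefficients, so it is a moment sequence. Since $\sum_jc_j<\infty$, the product can be written as

$$\prod_{j\ge0}\left(1+\frac{c_j}n\right)^{-n}=e^{-\sum_jc_j}\,\exp\left[\sum_j\int_0^{c_j}\frac{t\,dt}{n+t}\right],\tag{2.38}$$

which is also a moment sequence. The weight in the $x$ integral is positive, so the criterion (2.31) applies:

$$\boxed{\ \partial_kC_R>0\quad\text{and}\quad 0<C_R<C_{\rm BH}\qquad\text{for all }k>0,\ \beta>0,\ \mu\ge0,\ \mu\ne\tfrac12.\ }\tag{2.39}$$

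The canonical capacity has neither a peak nor a bump. The curves in [8] were computed from an approximate solution of (2.3), while (2.39) concerns its exact solution. The bump there was seen for small $S_0$, which is a separate sign that it does not belong to the planar theory: changing $S_0$ can only translate the curve in $\log k$.

Some condition on the density of states is needed for this conclusion. Consider a canonical ensemble with a constant density of states above a threshold. Up to rescaling it has $dm=dw/w$ on $(0,1]$, so $N=\log(1+u)$, $\phi=N/(e^N-1)$ and $S_{\rm BH}=1$. Since $\phi$ decays exponentially, (2.13) gives

$$\lim_{k\to\infty}k^2\partial_kC_R=2\int_0^\infty dN\,\frac{N}{e^N-1}\left[\log(e^N-1)-1\right]=2\big(\zeta(3)-\zeta(2)\big)<0.\tag{2.40}$$

This capacity approaches its final value from above, so it does have a peak.

## 3 Model with thermal radiation

So far the radiation has been maximally entangled with the brane. Hawking radiation is thermal, and its modular Hamiltonian fluctuates even before the Page time. In this section we include these fluctuations and then take the semiclassical limit.

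### 3.1 Non-flat radiation spectrum

Following Wang [15], consider the state $\sum_{i=1}^k\sqrt{\gamma_i}\,|\psi_i\rangle_B|i\rangle_R$. The weights $\gamma_i$ form the spectrum that Hawking's calculation would assign to the radiation, and we label its quantities by $H$. Let $\sigma_H$ be the distribution of the numbers $k\gamma_i$, held fixed with bounded support in the planar limit. Let $\sigma_0$ be the eigenvalue distribution of $k\rho_R$ in the model of section 2. It is shown in [15] that the sum over planar wormholes gives $k\rho_R$ the eigenvalue distribution $\sigma_H\boxtimes\sigma_0$, their free multiplicative convolution.

The $S$-transform of a distribution $\sigma$ is $\mathcal S(z)=(1+z)\psi^{-1}(z)/z$, where $\psi(z)=\int d\sigma(x)\,xz/(1-xz)$. It is multiplicative under $\boxtimes$ [19]. For $k$ times a density matrix of dimension $k$ we have $\psi(-u/k)=-N(u)/k$, and so

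$$\mathcal S(-N/k)=\frac{1-N/k}{\phi(N)},$$

with $\phi$ the profile of that density matrix. By (2.9), the transform of $\sigma_0$ is the reciprocal of the black hole profile. Multiplicativity then gives

$$\phi_R=\phi_H\,\phi,\qquad\text{that is,}\qquad\nu_R=\min(\nu_H,\nu)\ \text{ in law},\tag{3.1}$$

with $\nu_H$ and $\nu$ independent. The identity extends from small $N$ by analyticity until both sides vanish.

Conditioning on the two independent effective dimensions, as in section 2.3, we obtain $S_R=\mathbb E\,S_P(\mathsf d_H,\mathsf d)$ and

$$C_R=\mathbb E\,C_P(\mathsf d_H/\mathsf d)+\mathrm{Var}\,S_P(\mathsf d_H,\mathsf d)+2\int_0^\infty\frac{dN}N\,\big(\phi_HJ+\phi\,J_H\big).\tag{3.2}$$

The function $S_P$ is $1$-Lipschitz in the logarithm of each argument. By the Efron–Stein inequality, the variance in (3.2) is at most $\mathrm{Var}\log\mathsf d_H+\mathrm{Var}\log\mathsf d$. Using (2.27) for both spectra, we find

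$$C_R\le C_H+C_{\rm BH}+C_*.\tag{3.3}$$

Two flat spectra of equal dimension saturate this bound.

### 3.2 Semiclassical limit

For wide spectra, the entropy is known to be governed by the smaller of the two fluctuating modular energies [16, 25, 26]. Equation (3.1) gives a version of this statement that includes the capacity, with an error independent of both spectra.

For any spectrum, (2.7) says that $\log\nu+1-K=L-(\Lambda-1)$. At fixed $K$ the variable $\Lambda$ increases with $L$, so $\mathrm{Cov}(L,\Lambda)\ge0$. Therefore

$$\mathbb E\,(\log\nu+1-K)^2\le\delta^2,\qquad\delta^2\equiv1+\frac{\pi^2}3.\tag{3.4}$$

Let $M=\min(K_H,K)$, with $K_H$ and $K$ independent. Applying (3.4) to both spectra shows that $\log\min(\nu_H,\nu)+1$ lies within $\sqrt2\,\delta$ of $M$ in the $L^2$ norm. By (3.1) it has the law of $\log\nu_R+1$, which lies within $\delta$ of $K_R$. The map from a random variable to the pair (mean, standard deviation) is $1$-Lipschitz from $L^2$ to the Euclidean plane. Hence

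$$\big(S_R-\mathbb EM\big)^2+\Big(\sqrt{C_R}-\sqrt{\mathrm{Var}\,M}\Big)^2\le(1+\sqrt2)^2\,\delta^2<26.\tag{3.5}$$

Now set

$$\Sigma^2=C_H+C_{\rm BH},\qquad\xi=\frac{S_H-S_{\rm BH}}\Sigma.$$

After the planar limit, let $\Sigma\to\infty$ with $C_H/\Sigma^2$ fixed. Suppose that each modular energy with nonzero variance, once standardized, converges in law to a standard Gaussian $G$. The second moments converge too, so the convergence can be realized in $L^2$. We may then replace $K_H$ and $K$ in (3.5) by Gaussians, changing $\mathbb EM$ and $\sqrt{\mathrm{Var}\,M}$ by $o(\Sigma)$ uniformly in $\xi$.

The remaining Gaussian calculation is classical [27]. Let $\Phi$ be the distribution function of $G$, and define

$$g(\xi)=\mathbb E\,(\xi+G)_+=\xi\,\Phi(\xi)+\Phi'(\xi),\qquad V(\xi)=\mathrm{Var}\,(\xi+G)_+=\Phi(\xi)-g(\xi)g(-\xi).$$

We have $M=K_H-(K_H-K)_+$, and Gaussian integration by parts gives $\mathrm{Cov}\big(K_H,(K_H-K)_+\big)=C_H\Phi(\xi)$. It follows that $S_R=S_H-\Sigma\,g(\xi)+o(\Sigma)$, which is the known enhanced correction to the Page curve [3, 26], and that

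$$\begin{aligned}C_R&=C_H-2C_H\,\Phi(\xi)+\Sigma^2\,V(\xi)+o(\Sigma^2)\\&=C_H\,\Phi(-\xi)+C_{\rm BH}\,\Phi(\xi)-\Sigma^2\,g(\xi)g(-\xi)+o(\Sigma^2).\end{aligned}\tag{3.6}$$

**Maximally entangled radiation.** Here $C_H=0$ and $S_H=\log k$. For a heavy brane, (2.36) holds for all real $n>0$ and shows that the $j$th cumulant of $K$ is $\frac32(j-1)!+2\pi^2j!/\beta$ for $j\ge2$. Thus $C_{\rm BH}=4\pi^2/\beta+3/2$, and the Gaussian hypothesis holds as $\beta\to0$. We obtain

$$\frac{C_R}{C_{\rm BH}}=V\!\left(\frac{\log k-S_{\rm BH}}{\sqrt{C_{\rm BH}}}\right)+o(1).\tag{3.7}$$

The transition is a smooth step of width $2\pi/\sqrt\beta$ in $\log k$, so it attains the order of the bound (2.16). At the Page time the capacity has reached only the fraction $\frac12-\frac1{2\pi}\approx0.34$ of its final value.

**Thermal radiation.** Suppose that $C_H$ and $C_{\rm BH}$ are both of order $\Sigma^2$. The Gaussian hypothesis for $K_H$ holds, for instance, if the Hawking spectrum is a flat factor times many identical thermal qubits. The second line of (3.6) shows that at leading order the capacity never exceeds the larger of its two plateaus $C_H$ and $C_{\rm BH}$.

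It does fall below both of them. For $\xi<0$ the Gaussian tail obeys $\mathbb P(\xi+G>x)\le\Phi(\xi)e^{-|\xi|x}$ for $x\ge0$, so $V(\xi)\le2\Phi(\xi)/\xi^2$. By the first line of (3.6), $C_R$ lies below $C_H$ by an amount of order $\Sigma^2$ at any fixed $\xi<-\Sigma/\sqrt{C_H}$. Exchanging the two spectra gives the same statement for $C_{\rm BH}$ at $\xi>\Sigma/\sqrt{C_{\rm BH}}$. For equal plateaus,

$$C_R\big|_{\xi=0}=\left(1-\frac1\pi\right)C_{\rm BH}+o(C_{\rm BH}).\tag{3.8}$$

The corresponding factor in [18] is $1-2/\pi$. There energy conservation makes the two modular energies anticorrelated, whereas here they are independent.

## 4 Discussion

We have solved the planar EOW brane model for the capacity of entanglement in an arbitrary ensemble. A peak at the Page time occurs for all sufficiently narrow spectra, but its height above the late time value never exceeds $\pi^2/3-11/4$. In the canonical ensemble of JT gravity there is no peak at all. The feature that grows with the size of the black hole is instead the step (3.7) or, for thermal radiation, the dip in (3.6).

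The criterion (2.31) applies beyond the canonical ensemble. It is preserved when $Z_n$ is summed over sectors with arbitrary Boltzmann weights, and when $Z_n$ is multiplied by the partition function of decoupled degrees of freedom. A grand canonical sum of JT sectors therefore also has a strictly increasing capacity, as long as it defines a spectrum and enters through (2.3). This bears on the question about chemical potentials raised in [8].

All our statements are made in the planar limit, and we have not estimated nonplanar corrections. Statements about the dependence on $k$ also assume, as in [3, 8], that the black hole spectrum does not itself depend on $k$. If the branes backreact on it [14], formulas (2.10), (2.11) and (2.25) still hold at each $k$, but monotonicity need not.

Finally, we have not treated the moving mirror model of [8], where the capacity jumps by twice the boundary entropy when the dominant saddle changes. The areas of both competing surfaces fluctuate in that model, and (3.6) suggests that the jump is resolved into a dip of the order of the central charge. Establishing this would require the joint distribution of the two areas and control of the saddles that break replica symmetry, and we leave it open.
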